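# One change of measure and one edge: short proofs of the lower bounds for learning SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bento, Ibrahimi and Montanari gave a general lower bound on the time needed to learn the drift of a stochastic differential equation, and evaluated it for sparse and dense linear systems. Their proofs use the Kadota–Zakai–Ziv identity, Fano's inequality and random matrix theory. We prove the general bound by one change of measure and one application of Jensen's inequality. The printed statement is false and needs a correction, whose optimal additive constant we determine. The sparse and dense theorems then follow from a single short lemma. They hold with explicit constants, and the dense bound improves from order $p$ to order $p\log p$.

## 1. Results and prior work

### 1.1 The general bound

Let $x_t\in\mathbb R^p$ solve
$$dx_t=F_t\,dt+db_t,\qquad F_t=F(x_t;A),\qquad 0\le t\le T,$$
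where $T>0$, the parameter $A$ is random, and the Brownian motion $b$ is independent of $(A,x_0)$. We assume finite energy, $\mathbb E\int_0^T|F_t|^2dt<\infty$, as in the identity of [3] on which [1] relies.

Write $X^t$ for the path up to time $t$. An estimator $\widehat M=\widehat M(X^T)$ tries to recover a discrete property $M=M(A)$. Logarithms are natural. Put
$$I_0=I(A;x_0),\qquad V=\mathbb E\int_0^T\big|F_t-\mathbb E[F_t\mid X^t]\big|^2dt .$$

The main theorem of Bento, Ibrahimi and Montanari [1, Theorem II.1] states that $\mathbb P(\widehat M\ne M)<1/2$ implies $T\ge (H(M)-2I_0)/(V/T)$. That is,
$$V\ge H(M)-2I_0. \tag{1}$$

This cannot be proved as printed. Section 4 shows that an additive constant is missing, and that for non-uniform $M$ a bound on the average error is not enough. The correct statement is as follows.

**Theorem 1.** *Let $0\le\varepsilon<1$.*

*(a) If $M$ takes $N$ values and $\mathbb P(\widehat M\neq M)\le\varepsilon$, then*
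$$H(M)-\varepsilon\log N\le \log2+I_0+V/2 .$$

*(b) If $\mathbb P(\widehat M\ne M\mid M=m)\le\varepsilon$ for every value $m$, then*
$$(1-\varepsilon)H(M)\le\log 2+I_0+V/2 .$$

Take $\varepsilon=1/2$. Then (a) for uniform $M$, and (b) for arbitrary $M$, give
$$V\ge H(M)-2I_0-\log4. \tag{2}$$
The constant $\log 4$ is optimal. In the same two cases, (1) holds verbatim as soon as $\varepsilon\le \frac12-\frac{\log 2}{H(M)}$.

### 1.2 The linear theorems

Now let $F(x;A)=Ax$, let the process be stationary, and let $M(A)=\operatorname{sign}(A)$. Fix $\rho>0$ and $0<a=a_{\min}\le a_{\max}$. The paper [1] considers two classes of matrices satisfying $\lambda_{\min}(-(A+A^*)/2)\ge\rho$, where $^*$ denotes transpose.

- **Sparse:** each row has at most $k$ non-zero entries, $k\ge 3$, and each of them exceeds $a$ in absolute value.
- **Dense:** $a\le \sqrt p\,|A_{ij}|\le a_{\max}$ for $i\ne j$.

In [1] the size conditions are printed for all entries, which would make both classes empty for large $p$. We exempt zero entries in the sparse class and diagonal entries in the dense class, as the ensembles of [1] require. Our result holds a fortiori if zeros are also allowed in the dense class.

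**Theorem 2.** *Let $p\ge10$ and $s=\max\{\rho,a\}$. Suppose an estimator recovers $\operatorname{sign}(A)$ with probability at least $1/2$ for every $A$ in the class. Then*
$$T>\frac{s}{a^2}\log p\quad\text{(sparse)},\qquad\qquad T>\frac{s}{4a^2}\,p\log p\quad\text{(dense)}.$$
*This remains true if the estimator need only succeed when $|A_{ii}|\le\rho+a$ for all $i$.*

Theorems II.3 and II.4 of [1] assert $T>C(k)\,(s/a^2)\log p$ and $T>C\,(s/a^2)\,p$, for large $p$ and unspecified constants. Theorem 2 contains both in full.

Its last sentence matters because the classes allow arbitrarily strong damping, which would make any lower bound easy. Our diagonals are smaller than those of the ensembles in [1], whose magnitudes tend to $\rho+2a\sqrt{k-1}$ and $\rho+\sqrt2\,a$.

### 1.3 Known proofs, and what is new

The proof of the general bound in [1] starts from the identity $I(A;X^T\mid x_0)=V/2$ of Kadota, Zakai and Ziv [3], as does the journal sequel [2]. The standard proof of that identity computes two likelihoods. One is conditional on $A$ and comes from Girsanov's formula. The other has $A$ averaged out and needs the innovations theorem of filtering theory. The argument then uses the chain rule, data processing and Fano's inequality. I know of no simpler published proof.

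For the linear theorems, [1] adds a linear-estimation lemma, random regular graphs, the Kesten–McKay and Wigner laws, spectral edge estimates, and an entropy bound for $I_0$.

Gaïffas and Matulewicz [4] later proved a related lower bound for estimation in Frobenius norm; see also [5]. They use skew-symmetric perturbations, together with enumeration of regular graphs, a Gilbert–Varshamov packing and a Fano-type theorem.

This paper makes three contributions.

1. **A proof of the general bound that never computes the averaged likelihood.** It needs neither the identity of [3] nor filtering theory. One use of Jensen's inequality replaces the three information-theoretic steps.
2. **One explicit family of $\binom p2$ matrices for all the applications.** There is no random matrix theory, packing argument or limit in $p$.
3. **An extra factor $\log p$ in the dense case.** In particular, time $O(p)$ does not suffice for exact recovery.

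Several ideas are borrowed. Comparison with an auxiliary output law is classical in converse theorems [8]. Our Jensen step is the easy half of the Donsker–Varadhan variational formula; see [9] for related treatments of Fano's inequality. That skew-symmetric perturbations preserve the stationary law is [4, Lemma 6], and an example appears in a footnote of [2]. One-edge ensembles are standard for graphical models [6, 7].

The statement of Theorem 1(a) is what the argument of [1] gives when Fano's inequality is applied correctly. For that part I claim only the simpler proof.

## 2. Proof of Theorem 1

We use two textbook facts.

**Girsanov's formula** [10, §7.2]. Suppose $dy_t=f_t(y)\,dt+db_t$ and $y_0=z$, where $f$ is non-anticipating and $\int_0^T|f_t(y)|^2dt<\infty$ a.s. Then the law of $y$ has a density with respect to Brownian motion started at $z$. Along $y$, this density equals
$$\Lambda_f=\exp\Big(\int_0^T f_t\cdot dy_t-\frac12\int_0^T|f_t|^2dt\Big).$$
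If $f$ is bounded, the two laws are equivalent.

**Density of simple processes** [11, Proposition 3.2.6]. Call $G$ *simple* if, on each interval $(t_n,t_{n+1}]$ of a finite partition, it is a bounded measurable function of $X^{t_n}$. Simple processes are dense in the square-integrable measurable processes adapted to the path. This is the approximation used to define the Itô integral.

**Proof.** We may assume $I_0<\infty$. Let $\iota$ be the log-density of the law of $(A,x_0)$ with respect to the product of its marginals, so that $\mathbb E\,\iota=I_0$.

*Change of measure.* Fix a simple $G$. Let $P$ be the law of $(A,X^T)$. Let $Q$ be the law under which $A$ and $x_0$ keep their marginals, but the path is independent of $A$ and has drift $G$. Girsanov's formula, applied conditionally on $(A,x_0)$, gives $P\ll Q$ and, $P$-almost surely,
$$\ell:=\log\frac{dP}{dQ}=\iota+\log\frac{\Lambda_F}{\Lambda_G}
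=\iota+\int_0^T(F_t-G_t)\cdot db_t+\frac12\int_0^T|F_t-G_t|^2dt .$$
The stochastic integral has mean zero, by finite energy.

*Jensen's inequality.* Let $\pi$ be the law of $M$. Put $r\equiv1/N$ in case (a) and $r=\pi$ in case (b). Define
$$Z=\frac{\mathbf 1\{\widehat M=M\}+r(M)}{\pi(M)} .$$
Under $Q$, $M$ has law $\pi$ and is independent of $\widehat M$. Hence $\mathbb E_QZ=\sum_m\big(Q(\widehat M=m)+r(m)\big)\le2$, and so
$$\mathbb E\log Z-\mathbb E\,\ell\le\log\mathbb E\big[Ze^{-\ell}\big]\le\log \mathbb E_QZ\le\log2 .$$
Letting $G_t\to\mathbb E[F_t\mid X^t]$ in $L^2(dt\otimes d\mathbb P)$, we obtain
$$\mathbb E\log Z\le\log 2+I_0+V/2 .$$

When $\widehat M=M$, we have $Z\ge1/\pi(M)$. Otherwise $Z=1/(N\pi(M))$ in case (a) and $Z=1$ in case (b). Thus $\mathbb E\log Z$ is at least $H(M)-\varepsilon\log N$ in case (a), and at least $(1-\varepsilon)H(M)$ in case (b). ∎

Conditional expectation minimises mean square error. So if the process is stationary given $A$, then every measurable function $g$ satisfies
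$$V\le T\,\mathbb E\,|F(x_0;A)-g(x_0)|^2. \tag{3}$$
Taking $g(x_0)=\mathbb E[F(x_0;A)\mid x_0]$ gives the correspondingly corrected Corollary II.2 of [1].

## 3. Proof of Theorem 2

Let $E_{ij}$ denote the matrix units. An *edge* is a pair $e=(i,j)$ with $i<j$.

**Lemma 3.** *Let $\sigma>0$, $\delta\ne0$ and $S^*=-S$. For each edge $e=(i,j)$, put*
$$A_e=-\sigma I+S+\delta\,(E_{ij}-E_{ji}).$$
*Suppose that, for every $e$, an estimator identifies $e$ with probability at least $1/2$ from the stationary path with drift $A_ex$. Then*
$$T\ge\frac{\sigma}{\delta^2}\log\frac{p(p-1)}8 .$$

**Proof.** Choose $e$ uniformly. Since $A_e+A_e^*=-2\sigma I$, the Lyapunov equation $A_e\Sigma+\Sigma A_e^*+I=0$ is solved by $\Sigma=I/(2\sigma)$. So $x_0\sim N(0,I/(2\sigma))$ for every $e$, and $I_0=0$.

By (3) with $g(x)=(-\sigma I+S)x$,
$$V\le T\delta^2\,\mathbb E\big[(x_0^{(i)})^2+(x_0^{(j)})^2\big]=T\delta^2/\sigma .$$
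By (2), $V\ge\log\binom p2-\log4$. ∎

**Proof of Theorem 2.** In both cases below, the matrices $A_e$ have distinct sign patterns and $\lambda_{\min}(-(A_e+A_e^*)/2)=\sigma\ge\rho$. Also, $p(p-1)/8>p$ for $p\ge 10$.

*Sparse case.* Take $S=0$, $\delta=\theta a$ and $\sigma=\theta s$, where $1<\theta\le(\rho+a)/s$. Each row of $A_e$ has at most two non-zero entries, and they exceed $a$ in absolute value. Apply Lemma 3 with $\sigma/\delta^2=s/(\theta a^2)$, and let $\theta\downarrow1$.

*Dense case.* Take $\sigma=s$, $S_{ij}=a/\sqrt p$ for $i<j$, and $\delta=-2a/\sqrt p$. The perturbation reverses the signs of the entries $(i,j)$ and $(j,i)$. So every off-diagonal entry of $A_e$ has absolute value $a/\sqrt p$. Apply Lemma 3 with $\sigma/\delta^2=sp/(4a^2)$. ∎

The proofs of the main results are now complete. They use nothing from the remaining sections.

## 4. The correction is necessary and optimal

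These remarks concern the statement printed in [1]. Its proof uses a form of Fano's inequality that omits the binary entropy term.

**Inequality (1) fails even for uniform $M$.** Let $p=2$ and $J=E_{12}-E_{21}$. Let $A=-I+MJ$, where $M=\pm1$ is uniform, and take the stationary process. Then $H(M)=\log2$, and as in Lemma 3, $I_0=0$ and $V\le T$.

We have $e^{TA}=e^{-T}(\cos T\,I+M\sin T\,J)$. So, given $(M,x_0)$, the variable $\langle x_T,Jx_0\rangle$ is Gaussian with mean $Me^{-T}\sin T\,|x_0|^2$. For $0<T<\log 2$, its sign equals $M$ with probability greater than $1/2$ under either hypothesis. Yet $V<H(M)-2I_0$.

**For non-uniform $M$, average error is not enough.** Fix $T=1$. Let $A=-I$ with probability $2/3$, and otherwise let $A=-I+E_{ij}-E_{ji}$ for a uniform edge. Take the stationary process and $M=A$.

The constant guess $-I$ has error $1/3$. We have $I_0=0$ and $V\le1$, while $H(M)\ge\frac13\log\binom p2\to\infty$. So no change of constants can rescue (1) for all priors under the average-error hypothesis.

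**The constant $\log4$ in (2) is optimal.** Let $p=1$, let $M=A$ be uniform on $\{1,\dots,N\}$, and let $F=\eta A$. Let $x_0=A$ with probability $1-\varepsilon$, and otherwise let $x_0$ be uniform on the other $N-1$ values. The estimator $\widehat M=x_0$ has error $\varepsilon$ for every value of $M$.

As $\eta\to0$ and $\varepsilon\uparrow1/2$, we have $V\to0$ and $I_0\to\log N-\log2-\frac12\log(N-1)$. Therefore
$$H(M)-2I_0-V\to\log4+\log(1-1/N).$$
Now let $N\to\infty$.

## 5. Two complements

### 5.1 Symmetric matrices

The theorems of [1] do not require symmetry, but the ensembles used there are symmetric. The one-edge argument covers this case too.

**Proposition 4.** *For $p\ge18$, both bounds of Theorem 2 hold if the estimator need only succeed on the symmetric matrices of the class with $|A_{ii}|\le4s$ for all $i$.*

**Proof.** Let $K_0$ be symmetric and $K_e=K_0\pm\delta(E_{ij}+E_{ji})$, where the sign may depend on $e$. Suppose $K_0,K_e\succeq\sigma I$ and $0<\delta\le\sigma$. Take $A=-K_e$ with $e$ uniform. The stationary law is $\mu_e=N(0,(2K_e)^{-1})$, so (3) with $g(x)=-K_0x$ gives $V\le T\delta^2/\sigma$.

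At most two eigenvalues $\lambda$ of $K_e^{-1}K_0$ differ from $1$. They lie in $[1/2,2]$, because $K_0\preceq2K_e$ and $K_e\preceq2K_0$. With $\mu_0=N(0,(2K_0)^{-1})$, it follows that
$$I_0\le\max_e \mathrm{KL}(\mu_e\|\mu_0)=\max_e\tfrac12\sum_\lambda(\lambda-1-\log\lambda)\le1-\log2<\tfrac12\log2 .$$
Now (2) gives $T\ge(\sigma/\delta^2)\log\frac{p(p-1)}{16}$, and $p(p-1)/16>p$.

In the sparse case, take $\sigma=\theta s$, $\delta=\theta a$ and $K_0=2\sigma I$, and let $\theta\downarrow1$.

In the dense case, choose $n$ with $p\le2^n<2p$. Let $W$ be the leading $p\times p$ block of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)^{\otimes n}$. It is a symmetric sign matrix of operator norm at most $\sqrt{2p}$. Take $\sigma=s$, $\delta=2a/\sqrt p$ and $K_0=3sI+aW/\sqrt p$, and let $K_e$ reverse the signs at $e$. All these matrices are $\succeq(3-\sqrt2-\frac12)sI\succeq sI$, as required. ∎

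### 5.2 The non-linear theorem

Theorem II.5 of [1] concerns the class of drifts with the following properties:

- The Jacobian has at most $k$ non-zero entries per row, with $k\ge3$ as before. ("Per row" is the reading used in the proof in [1].)
- All entries of the Jacobian are bounded by $D$ in absolute value.
- The stationary covariance satisfies $\Sigma\succeq LI$ and $\Sigma_{ii}\le B$, where $L>0$.

The property $M$ is the support of the Jacobian.

**Proposition 5.** *Suppose this class is non-empty, and an estimator recovers $M$ with probability at least $1/2$ throughout it. Then, for every $C\ge0$,*
$$T>\frac{k\log(p/k)-\log(B/L)}{C+2k^2D^2B}.$$

This is the bound of [1], whose proof obtains $C$ from a mean square, so that $C\ge0$.

**Proof.** Non-emptiness gives $L\le B$. We show below that it also gives $2DB\ge1$.

For $p\le3$ the claimed bound is non-positive, so let $p\ge4$. In Lemma 3 take $S=0$, $\sigma=1/(2B)\le D$ and $\delta=D$. The drifts $A_ex$ have stationary covariance $BI$, belong to the class, and have distinct supports. Hence
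$$T\ge\frac{1}{2D^2B}\log\frac{p(p-1)}8 .$$
Since $p(p-1)/8>\max\{1,p/k\}$, this implies the claim.

It remains to check that $2DB\ge1$. Take any $F$ in the class, with stationary solution $x$. Put $y_t=x_t+\eta\xi$, where $\eta>0$ and $\xi$ is an independent standard Gaussian vector. Let $q$ be the density of $y_0$, and let $u=\nabla\log q$. Then
$$u(y_0)=-\mathbb E[\xi\mid y_0]/\eta,\qquad \nabla u(y_0)=(\operatorname{Cov}(\xi\mid y_0)-I)/\eta^2 .$$
Both are square integrable, and $|\log q|$ grows at most quadratically. Put $\mathcal J=\mathbb E|u(y_0)|^2$.

Integration by parts gives $\mathbb E\operatorname{div}v(y_0)=-\mathbb E[v(y_0)\cdot u(y_0)]$ for each of $v=u$, $v=F$ and $v(y)=y-\mathbb Ey_0$. The last choice and Cauchy–Schwarz give $\mathcal J\ge p/(B+\eta^2)$.

Itô's formula for $\log q(y_t)$, together with stationarity, gives $\mathbb E[F(x_0)\cdot u(y_0)]+\frac12\mathbb E\operatorname{div}u(y_0)=0$. Since $F$ is Lipschitz,
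$$\mathcal J/2=\mathbb E[F(x_0)\cdot u(y_0)]\le-\mathbb E\operatorname{div}F(y_0)+c\eta\sqrt{\mathcal J}\le pD+c\eta\sqrt{\mathcal J},$$
with $c$ independent of $\eta$. Divide by $\mathcal J$, use its lower bound, and let $\eta\to0$. This gives $1/2\le DB$. ∎
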